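\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title[Boundary expansion of the Kobayashi metric]
{The boundary expansion of the Kobayashi metric
and asymptotic stationary discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the Kobayashi metric of a smoothly bounded strongly
  convex domain has a complete asymptotic expansion at the boundary,
  which is free of logarithms and converges if the boundary is real
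  analytic. For arbitrary strongly pseudoconvex domains the expansion
  holds near the complex tangential directions, and its singular terms
  are correct up to a bounded error in all directions. The main tool is
  an extension to stationary discs of the asymptotic Riemann mapping of
  Felder and Kazhdan.
\end{abstract}
\maketitle

\section{Introduction}\label{s-1}
Let $\Omega\subset\C^n$, $n\geq2$, be a bounded strongly pseudoconvex
domain with a smooth defining function $\rho$, negative in $\Omega$. We
study the Kobayashi metric $K(z,v)$ of $\Omega$ as $z$ tends to the
boundary. It is natural to compare $K^2$ with the complex Hessian of
$-\log(-\rho)$,
\[
  g_\rho(z,v)=\frac{|\partial\rho(v)|^2}{\rho^2}-\frac{L_\rho(v)}{\rho},
  \qquad L_\rho(v)=\sum_{i,j}\rho_{z_i\bar z_j}v_i\bar v_j.
\]
The Bergman and K\"ahler--Einstein metrics have complete boundary
expansions, with logarithmic terms, by the work of Fefferman
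\cite{Fefferman} and of Lee and Melrose \cite{LM}. The existence of a
complete expansion for the Kobayashi metric has, to our knowledge,
remained open, even for convex domains with real analytic boundary.
Graham \cite{Graham} found the leading terms. His result was refined by
Ma \cite{Ma} and by Fu \cite{Fu}, whose expansion determines $K$ up to an
error $O(|v|)$. For the Kobayashi distance $d(z,w)$ there are two-sided
estimates, see \cite{BB,KNO}.

In a strongly convex domain Lempert's theory \cite{L81} expresses $K$ and
$d$ through stationary discs, and discs through a boundary point in a
transversal direction are well understood \cite{CHL,HW}. The difficulty
lies in the complex tangential directions, where the discs shrink to a
point \cite{Huang}. We resolve this degeneration.

Our main result is that for a strongly convex domain
\begin{equation}\label{e-1}
  K(z,v)^2=g_\rho(z,v)+E(z,v),
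\end{equation}
where $E$ is smooth on $\bar\Omega\times(\C^n\smallsetminus0)$, and real
analytic there if $\rho$ is real analytic. The Taylor series of $E$ at
the boundary is the required expansion. It involves only integral powers
of $\rho$, is uniform in the direction $v$, and converges in the real
analytic case. Similarly,
\begin{equation}\label{e-2}
  \sinh^2d(z,w)=\frac{|z-w|^2\,T(z,w)}{\rho(z)\rho(w)},
\end{equation}
where $T$ is smooth, respectively real analytic, on the blow-up of
$\bar\Omega\times\bar\Omega$ along the diagonal, see Theorem \ref{t-1}.

For a general strongly pseudoconvex domain the same statements hold in a
fixed neighbourhood of the complex tangential directions, and
$E=O(|v|^2)$ in all directions (Theorem \ref{t-2}). In particular the
error $O(|v|)$ in $K$ is replaced by $O(|v|^2g_\rho^{-1/2})$, which tends
to zero at the boundary. This order is optimal, since the boundary value
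of $E$ contains the Chern--Moser tensor. In the transversal directions of
a non-convex domain we prove nothing beyond the bound on $E$.

The method comes from a paper of Felder and Kazhdan \cite{FK} on
divergent integrals. Suppose that a real analytic function $\mu$ near
$0\in\C$ is the product of $|\zeta|^2$ and a positive function. They
prove that the Riemann mappings of the domains $\mu<\epsilon^2$ are
restrictions of one holomorphic function of $(\epsilon^2,\zeta)$ on a
fixed bidisc. (This is closely related to Moser's theorem \cite{Moser} on
surfaces with vanishing Bishop invariant.) Their idea is to turn the
boundary condition on the circle of radius $\epsilon$ into an equation
for Taylor coefficients, in a weighted $\ell^1$ space, which stays
regular at $\epsilon=0$. We do this for the equations of stationary
discs, treating all circles at once. Replacing $\ell^1$ by a Sobolev
space covers smooth boundaries as well. The restriction of $\rho$ to a
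complex curve tangent to the boundary does not usually satisfy the
hypothesis on $\mu$. The point is that small stationary discs converge to
curves on which it does, namely curves in Segre varieties. (Small
extremal discs and Segre varieties in $\C^2$ are compared from another
point of view in \cite{BDL}.)

Section \ref{s-2} collects what we need about stationary discs of fixed
size. The expansions are stated in Section \ref{s-3}. In Section
\ref{s-4} we construct the asymptotic stationary discs and find their
limit, and in Section \ref{s-5} we deduce the expansions.

\section{Stationary discs}\label{s-2}
\subsection{Notation}
Throughout, $r$ stands for $\infty$ or $\omega$, and $\rho$ is a defining
function of class $C^r$ on a neighbourhood of $\bar\Omega$. A function on
a subset of a manifold is of class $C^r$ if it is locally the restriction
of a $C^r$ function. We write $\xi\cdot v=\sum\xi_jv_j$ and
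$\rho_z=(\rho_{z_1},\dots,\rho_{z_n})$, and
$H_p=\{v:\rho_z(p)\cdot v=0\}$ is the complex tangent space at
$p\in\partial\Omega$. A bounded convex domain is {\em strongly convex} if
the real Hessian of $\rho$ is positive on the tangent spaces of the
boundary. The Carath\'eodory metric is denoted by $C$.

Let $\Delta_t=\{\zeta\in\C:|\zeta|^2<t\}$ and $\Delta=\Delta_1$. We
normalize the metric and the distance so that on $\Delta_t$
\begin{equation}\label{e-disc}
\begin{aligned}
  K(\zeta,1)^2&=-\partial_\zeta\partial_{\bar\zeta}\log(t-|\zeta|^2),\\
  \sinh^2d(\zeta_1,\zeta_2)&=
  \frac{t\,|\zeta_1-\zeta_2|^2}{(t-|\zeta_1|^2)(t-|\zeta_2|^2)}.
\end{aligned}
\end{equation}
A {\em complex geodesic} is a holomorphic map $\Delta_t\to\Omega$ that
preserves $K$ and $d$.

\subsection{Lempert's theory}
\begin{definition}
  A holomorphic map $f\colon\Delta_t\to\Omega$ of class $C^1$ on
  $\bar\Delta_t$ is {\em stationary} if $\rho\circ f=0$ on
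  $\partial\Delta_t$ and, for some positive function $P$ on
  $\partial\Delta_t$, the map $\zeta P\rho_z(f)$ is the boundary value
  of a holomorphic map $\tilde f$ of class $C^1$ on $\bar\Delta_t$.
\end{definition}
This notion does not depend on the holomorphic coordinates or on the
defining function. We use the following known results. Parts (i) and (ii)
are due to Lempert \cite{L81,L84}, see also \cite{KW}, and (iii) to
Lempert and to Chang, Hu and Lee \cite{CHL}.

\begin{prop}\label{p-L}
  Let $\Omega$ be strongly convex.
  \begin{enumerate}
  \item[(i)] Stationary discs are complex geodesics. The Kobayashi and
    Carath\'eodory metrics coincide, and so do the distances.
  \item[(ii)] For $z\in\Omega$ and $v\neq0$ there is a unique complex
    geodesic $f=f_{z,v}\colon\Delta\to\Omega$ with $f(0)=z$ and
    $f'(0)\in\R_{>0}v$. It is stationary, it extends to an embedding of
    $\bar\Delta$, and $\tilde f$ can be normalized by
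    $\tilde f\cdot f'=1$. The map
    $(z,v)\mapsto f_{z,v}\in C^0(\bar\Delta,\C^n)$ is of class $C^r$.
  \item[(iii)] Any two points of $\bar\Omega$ lie on the closure of a
    complex geodesic. If $p\in\partial\Omega$ and $v\notin H_p$, there is
    a complex geodesic with $f(1)=p$ and $f'(1)\in\C v$.
  \end{enumerate}
\end{prop}
Since $f_{z,v}(e^{i\theta})=f_{z,e^{i\theta}v}(1)$, the boundary values
of $f_{z,v}$ are of class $C^r$ jointly in $(z,v,\theta)$. Expanding them
in Fourier series we see that $f_{z,v}(\zeta)$ is jointly of class $C^r$
for $|\zeta|\leq1$. The same holds for $\tilde f$, which equals
$\rho_z(f)/(\rho_z(f)\cdot f')$ on the circle.

\subsection{Variations of stationary discs}
Let $f_s$ be a smooth one-parameter family of discs as in Proposition
\ref{p-L}\,(ii), let $f=f_0$, and denote the derivative at $s=0$ by a
dot. We decompose
\begin{equation}\label{e-h}
  \dot f=\alpha f'+h,\qquad \alpha=\tilde f\cdot\dot f,\qquad
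  \tilde f\cdot h=0.
\end{equation}
The next lemma is an infinitesimal form of the uniqueness arguments of
\cite{L81,CHL}.
\begin{lemma}\label{l-Jacobi}
  If $h$ vanishes at two points $\zeta_1,\zeta_2\in\bar\Delta$, or if
  $h$ and $h'$ vanish at one point $\zeta_1=\zeta_2\in\bar\Delta$, then
  $h\equiv0$.
\end{lemma}
\begin{proof}
  Differentiating $\rho(f_s)=0$ gives $\re(\alpha/\zeta)=0$ on the
  circle. Thus the vector field
  $\partial_s-\alpha\partial_\zeta-\bar\alpha\partial_{\bar\zeta}$ is
  tangent to $\R\times\partial\Delta$, and it sends $f$ to $h$. Apply it
  to the identity $\tilde f/\zeta=P\rho_z(f)$ and pair the result with
  $h$. As $\tilde f\cdot h=0$, we obtain on the circle
  \[
    \phi/\zeta=P\,Q(h),\qquad
    Q(h)=\sum_{i,j}(\rho_{z_iz_j}h_ih_j+\rho_{z_i\bar z_j}h_i\bar h_j),
  \]
  where $\phi=h\cdot(\dot{\tilde f}-\alpha\tilde f')$ is holomorphic in
  $\Delta$ and smooth on $\bar\Delta$. Since $h$ is tangent to
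  $\partial\Omega$, strong convexity gives $\re Q(h)>0$ wherever
  $h\neq0$.

  Let $q=\prod_{i=1,2}(\zeta-\zeta_i)(1-\bar\zeta_i\zeta)$. At an interior
  zero of $h$ the function $\phi$ vanishes to at least the same order. At
  a boundary zero it vanishes to at least twice the order, because
  $|\phi|\leq c|h|^2$ on the circle. Therefore $\psi=\zeta\phi/q$ is
  holomorphic in $\Delta$, continuous on $\bar\Delta$, and zero at the
  origin. On the circle
  $\psi=PQ(h)\,|\zeta-\zeta_1|^{-2}|\zeta-\zeta_2|^{-2}$. The mean value
  of $\re\psi$ being zero, $h$ vanishes on the circle.
\end{proof}

\section{Boundary expansions}\label{s-3}
The blow-up of $\C^n\times\C^n$ along the diagonal is the manifold
\[
  \mathcal B=\{(z,w,[v])\in\C^n\times\C^n\times\mathbb P^{n-1}:
  w-z\in\C v\},
\]
of real dimension $4n$. Let $\mathcal B_\Omega$ be the subset where
$z,w\in\bar\Omega$. It is the closure of its interior. The part where
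$z=w$ is $\bar\Omega\times\mathbb P^{n-1}$, and it contains the manifold
of complex tangential directions
\[
  \mathcal H=\{(p,[v]):p\in\partial\Omega,\ v\in H_p\},\qquad
  \dim_\R\mathcal H=4n-5.
\]
For $z,w\in\Omega$, $z\neq w$, we define $E$ and $T$ by \eqref{e-1} and
\eqref{e-2}. We regard $T$ as a function on a dense subset of
$\mathcal B_\Omega$, and $E/|v|^2$ as a function on
$\Omega\times\mathbb P^{n-1}$.

\begin{theorem}\label{t-1}
  Let $\Omega\subset\C^n$ be a bounded strongly convex domain with
  defining function $\rho$ of class $C^r$, $r\in\{\infty,\omega\}$. Then
  \begin{enumerate}
  \item[(i)] $E/|v|^2$ extends to a $C^r$ function on
    $\bar\Omega\times\mathbb P^{n-1}$;
  \item[(ii)] $T$ extends to a $C^r$ function on $\mathcal B_\Omega$,
    which vanishes on $\mathcal H$ and is positive elsewhere.
  \end{enumerate}
\end{theorem}

To state the result for general domains, write $z=(z',z_n)$, give $z'$
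weight $1$ and $z_n$ weight $2$, and denote terms of weight at least $m$
by $O_m$. By \cite{CM}, at every strongly pseudoconvex boundary point
there are holomorphic coordinates and a defining function such that
\begin{equation}\label{e-CM}
  \rho=z_n+\bar z_n+|z'|^2+N(z',\bar z')+O_5,
\end{equation}
with $N$ a real polynomial of bidegree $(2,2)$.

\begin{theorem}\label{t-2}
  Let $\Omega\subset\C^n$ be a bounded strongly pseudoconvex domain with
  defining function $\rho$ of class $C^r$, $r\in\{\infty,\omega\}$.
  \begin{enumerate}
  \item[(i)] There is a constant $c$ such that on $\Omega\times\C^n$
    \[
      g_\rho-c|v|^2\leq C^2\leq K^2\leq g_\rho+c|v|^2.
    \]
  \item[(ii)] There is a neighbourhood of $\mathcal H$ in
    $\mathcal B_\Omega$ on which $C=K$ and the functions $E/|v|^2$ and
    $T$ are of class $C^r$ up to the boundary. Their germs at
    $(p,[v])\in\mathcal H$ depend only on the germ of $\rho$ at $p$.
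  \item[(iii)] If $\rho$ has the form \eqref{e-CM} at $p=0$, then for
    $v=(v',0)\neq0$
    \[
      E(p,v)=N(v',\bar v')/|v'|^2.
    \]
  \end{enumerate}
\end{theorem}
The equality $C=K$ in (ii) is due to Bracci, Forn\ae ss and Wold
\cite{BFW}.

\begin{remark}
  Replacing $\rho$ by $e^\varphi\rho$ adds the Hermitian form $L_\varphi$
  to $E$. So the restriction of $E(p,\cdot)$ to $H_p$ is an invariant
  modulo Hermitian forms. By (iii) this invariant is zero exactly when
  $|z'|^2$ divides $N$, which for $n\geq3$ means that the Chern--Moser
  tensor vanishes at $p$. At any other point no Hermitian metric
  approximates $K^2$ with an error $o(|v|^2)$. Thus (i) is optimal.
\end{remark}
\begin{remark}
  The pluricomplex Green function of a strongly convex domain is
  $\log\tanh d$ \cite{L81}. By Theorem \ref{t-1} it equals
  \[
    -\frac12\log\left(1+\frac{\rho(z)\rho(w)}{|z-w|^2\,T}\right),
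  \]
  which describes its singularity also when both points approach the
  same boundary point.
\end{remark}
\begin{example}
  For the Carath\'eodory metric the real analyticity in Theorem
  \ref{t-2}\,(ii) does not extend to all directions. Consider the
  Burns--Shnider domain \cite{BS}
  \[
    \Omega=\{|z_2|^2<\cos\log|z_1|,\ e^{-\pi/2}<|z_1|<e^{\pi/2}\}.
  \]
  It has real analytic strongly pseudoconvex boundary and is covered by
  the ball, so $K^2$ is Hermitian. The annulus $z_2=0$ is a holomorphic
  retract, so $C<K$ on its tangent vectors. If $z$ lies on the annulus
  and is close to $\partial\Omega$, then $C=K$ on an open set of
  directions at $z$. Hence $C(z,\cdot)^2$ is not real analytic on
  $\C^2\smallsetminus0$.
\end{example}

Both theorems are proved in Section \ref{s-5} by pulling back $\rho$ to
families of stationary discs and comparing with \eqref{e-disc}. Near
$\mathcal H$ this requires a family that stays regular when the discs
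shrink to points, which we now construct.

\section{Asymptotic stationary discs}\label{s-4}
This section is local: $\rho$ is a $C^r$ defining function near a strongly
pseudoconvex boundary point. Fix $y_0\in\mathcal H$ over this point. For
$y=(p,[e])\in\mathcal H$ near $y_0$ we choose holomorphic coordinates
such that $p=0$, $[e]=[e_1]$ with $e_1=(1,0,\dots,0)$, and
\begin{equation}\label{e-adapted}
  \rho=z_n+\bar z_n+|z'|^2+O_3,\qquad \rho_{z_j\bar z_n}(0)=0\quad(j<n).
\end{equation}
Starting from any chart, we take an $L_\rho$-orthonormal basis of $H_p$
beginning with a multiple of $e$, complete it by the vector that is
$L_\rho$-orthogonal to $H_p$ and on which $\partial\rho=1$, and then add
a quadratic polynomial in $z'$ to $z_n$. These {\em adapted coordinates}
can be chosen to depend on $y$ in a $C^r$ way. Let $k\geq5$ be an
arbitrary integer if $r=\infty$, and let $k=\omega$ if $r=\omega$ (with
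the convention $\omega-j=\omega$).

\begin{theorem}\label{t-3}
  There is a $C^k$ map $f(\zeta,t,y)$ from a neighbourhood of
  $(0,0,y_0)$ in $\C\times\R\times\mathcal H$ to $\C^n$ such that
  \begin{enumerate}
  \item[(i)] $f(0,0,y)=0$ and $\partial_\zeta f(0,0,y)=e_1$ in the
    coordinates adapted to $y$;
  \item[(ii)] $\rho\circ f=u\,(|\zeta|^2-t)$ with a positive function $u$
    of class $C^{k-1}$;
  \item[(iii)] for small $t>0$ the restriction of $f(\cdot,t,y)$ to
    $\Delta_t$ is stationary.
  \end{enumerate}
  If $r=\omega$, then $f$ is holomorphic in $\zeta$ on a disc independent
  of $t$ and $y$.
\end{theorem}
\begin{theorem}\label{t-4}
  Let $\rho(z,\bar w)$ be the polarized Taylor series of $\rho$ in the
  coordinates adapted to $y$. The limiting curve
  $f_0(\zeta)=f(\zeta,0,y)$ is the solution with $f_0(0)=0$ of
  \[
    \rho(f_0,0)=0,\qquad
    \rho_{\bar z_j}(f_0,0)=\delta_{1j}\,\zeta\,\rho_{\bar z_n}(f_0,0)
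    \quad(j<n).
  \]
  For $r=\infty$ these are identities of Taylor series modulo
  $\zeta^{k+1}$.
\end{theorem}
The first equation says that $f_0$ lies in the Segre variety of $p$. The
two theorems are the analogues of Theorems 4.1 and 4.2 of \cite{FK}.

\begin{example}
  Let $\rho=2\re z_2+|z_1|^2+\kappa\re z_1^2$ with $0<\kappa<1$. The
  slices $z_2=\mathrm{const}$ are ellipses, and their Riemann mappings
  have no limit as they shrink \cite[Example 4.6]{FK}. The stationary
  discs are instead $(\zeta,-(t+\kappa\zeta^2)/2)$, $|\zeta|^2<t$, and
  they converge to the Segre variety $2z_2+\kappa z_1^2=0$.
\end{example}
\begin{example}
  Let $\rho=2\re z_n+\mu(z')$, where $\mu=|z'|^2+N+\cdots$ is invariant
  under $z'\mapsto e^{i\theta}z'$. The discs
  $(\zeta,0,\dots,0,-\delta/2)$, $|\zeta|^2<t$, with
  $\delta=\mu(\sqrt t,0,\dots,0)$, are stationary. At their centres
  $K^2=1/t=1/\delta+N(e_1,e_1)+O(\delta)$ in the direction $e_1$, while
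  $g_\rho=1/\delta$. This agrees with Theorem \ref{t-2}\,(iii).
\end{example}

To prove the theorems we combine the boundary values of all the discs
into the single map $F(\zeta)=f(\zeta,|\zeta|^2)$ and solve for $F$ in a
Banach algebra $\mathcal A$ of functions on $\bar\Delta$. If $r=\omega$
we take
\[
  \mathcal A=\Bigl\{\sum_{a,b\geq0}c_{ab}\zeta^a\bar\zeta^b:
  \sum|c_{ab}|<\infty\Bigr\}.
\]
If $r=\infty$ we take the Sobolev space $\mathcal A=H^{2k+2}(\Delta)$,
with a rotation invariant Hilbert norm. A function $X$ has {\em mode} $j$
if $X(e^{i\theta}\zeta)=e^{ij\theta}X(\zeta)$. In both cases the
projections $\Pi_j$ onto the mode $j$ and $\Pi_{\geq j}$ onto the modes
$\geq j$ have norm one. Complex conjugation exchanges the modes $j$ and
$-j$. Let $\Lambda=\{(\zeta,t):|\zeta|^2\leq t\leq1\}$.

\begin{lemma}\label{l-ext}
  Every $X\in\Pi_{\geq0}\mathcal A$ has the form
  $X(\zeta)=\hat X(\zeta,|\zeta|^2)$ for a unique continuous function
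  $\hat X$ on $\Lambda$ holomorphic in $\zeta$. The map $X\mapsto\hat X$
  is a bounded operator to $C^k(\Lambda)$ if $r=\infty$, and to the
  bounded holomorphic functions on the bidisc $|\zeta|,|t|<1$ if
  $r=\omega$.
\end{lemma}
\begin{proof}
  Uniqueness follows from the maximum principle. If $r=\omega$, set
  $\hat X=\sum_{a\geq b}c_{ab}\zeta^{a-b}t^b$.

  Let $r=\infty$ (compare \cite{LNR}). Polynomials in $\zeta,|\zeta|^2$
  are dense in $\Pi_{\geq0}\mathcal A$, and $\mathcal A$ embeds in
  $C^{2k}(\bar\Delta)$. So it suffices to show that
  $\|\hat X\|_{C^k}\leq c\|X\|_{C^{2k}}$ for such polynomials.

  If a polynomial $Y$ in $\zeta,\bar\zeta$ is divisible by $\zeta$, then
  $\|Y/\zeta\|_{C^{m-1}}\leq c_m\|Y\|_{C^m}$. Indeed, its Taylor
  polynomial of degree $m-1$ is divisible by $\zeta$, and the derivatives
  of order $j\leq m$ of the remainder are bounded by a constant times
  $\|Y\|_{C^m}|\zeta|^{m-j}$. Now on $t=|\zeta|^2$
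  \[
    \partial_t\hat X=\zeta^{-1}\partial_{\bar\zeta}X,\qquad
    \partial_\zeta\hat X=\partial_\zeta X-\bar\zeta\,\partial_t\hat X.
  \]
  Hence the $C^{m-2}$ norms of these two restrictions are bounded by a
  constant times $\|X\|_{C^m}$. By induction the restrictions of all
  derivatives of $\hat X$ of order at most $k$ are bounded by
  $c\|X\|_{C^{2k}}$. The maximum principle in $\zeta$ gives the same
  bound on $\Lambda$.
\end{proof}

In the coordinates adapted to $y$ let $D_R(z)=(Rz',R^2z_n)$ and
$\rho^R=R^{-2}\rho\circ D_R$. By \eqref{e-adapted}, $\rho^R$ is of class
$C^r$ in $(z,R,y)$, also at $R=0$, where it equals
$\rho^0=z_n+\bar z_n+|z'|^2$. If $r=\omega$ and $R$ is small, its power
series in $z,\bar z$ converges on any prescribed polydisc. We look for
$F$ and $P$ of the form
\begin{equation}\label{e-ansatz}
  F=(\zeta+X_1,X_2,\dots,X_{n-1},-\tfrac12|\zeta|^2+X_n),\qquad
  P=1+Y+\bar Y,
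\end{equation}
where $X_1,\dots,X_{n-1},Y\in\Pi_{\geq2}\mathcal A$, and
$X_n\in\Pi_{\geq0}\mathcal A$ has real-valued $\Pi_0X_n$. These
conditions define a real Banach space.

\begin{lemma}\label{l-IFT}
  For $(R,y)$ near $(0,y_0)$ the equations
  \begin{equation}\label{e-main}
    \rho^R(F)=0,\qquad \Pi_{\geq2}\bigl(P\rho^R_{\bar z}(F)\bigr)=0
  \end{equation}
  have a solution $(X,Y)$ which is of class $C^r$ in $(R,y)$ and vanishes
  for $R=0$.
\end{lemma}
\begin{proof}
  The left-hand sides define a $C^r$ map of $(X,Y,R,y)$ with values in
  $\mathcal A_\R\oplus(\Pi_{\geq2}\mathcal A)^n$, where $\mathcal A_\R$
  is the space of real-valued elements. For $r=\omega$ this is
  substitution into a convergent power series in a Banach algebra. For
  $r=\infty$ it is the smoothness of composition operators on
  $H^m(\Delta)$, $m\geq2$.

  At $R=0$ we have $\rho^0_{\bar z}=(z',1)$, so $X=Y=0$ is a solution.
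  The differential with respect to $(X,Y)$ at this solution is
  \[
    (X,Y)\mapsto\bigl(2\re(X_n+\bar\zeta X_1);\
    X_1+\zeta Y,X_2,\dots,X_{n-1},Y\bigr),
  \]
  because $\zeta\bar Y$ has only negative modes. The last $n$ components
  determine $Y$ and $X_1,\dots,X_{n-1}$. The first one then prescribes
  $2\re X_n=b$ for some $b\in\mathcal A_\R$, whose unique solution is
  $X_n=\frac12\Pi_0b+\Pi_{\geq1}b$. Thus the differential has a bounded
  inverse and the implicit function theorem applies.
\end{proof}

\noindent{\em Proof of Theorem \ref{t-3}.}
Fix a small $R>0$ and let $F,P$ be given by Lemma \ref{l-IFT}. Then
$P>0$. In the coordinates adapted to $y$ put
\[
  f(\zeta,t,y)=D_R\,\hat F(\zeta/R,t/R^2).
\]
By Lemma \ref{l-ext} this map is jointly real analytic near $(0,0,y_0)$
if $r=\omega$. If $r=\infty$ it is of class $C^k$ on the region
$|\zeta|^2\leq t$, which has smooth boundary, and we extend it to a
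neighbourhood as a $C^k$ map.

The functions $X_1,\dots,X_{n-1}$ have no modes below $2$, so they vanish
at $0$ together with their differentials. The number $F_n(0)$ is real and
small and $\rho^R(0,F_n(0))=0$, so it is zero. Differentiating
$\rho^R(F)=0$ gives $\re dF_n(0)=0$. Since $F_n$ has no mode $-1$, it
follows that $dF_n(0)=0$. This proves (i).

The function $\rho\circ f$ vanishes on the smooth hypersurface
$t=|\zeta|^2$, so it has the form stated in (ii) with $u$ of class
$C^{k-1}$. We apply $\partial_\zeta\partial_{\bar\zeta}$ at $\zeta=t=0$,
where $\partial_{\bar\zeta}f$ vanishes with its derivatives, and find
$u(0,0,y)=L_\rho(e_1)=1$. Hence $u>0$ on a smaller neighbourhood, and
$f(\cdot,t,y)$ maps $\Delta_t$ into $\Omega$.

Finally, the conjugate of the second equation in \eqref{e-main} says that
$P\rho^R_z(F)$ has no modes below $-1$. Thus
$\zeta P\rho^R_z(F)\in(\Pi_{\geq0}\mathcal A)^n$, and by Lemma
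\ref{l-ext} it extends holomorphically from each circle. This is (iii).
\hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{t-4}.}
The equations of the theorem are invariant under our rescaling, so we may
work with $\rho^R$ and $\hat F$. Consider the Taylor series of
\eqref{e-main} in $\zeta,\bar\zeta$ and set $\bar\zeta=0$. Then $F$
becomes $f_0$, and $\bar F$ becomes $0$ because $F$ has no negative modes
and $F(0)=0$. The function $P$ becomes a series $P_0=1+O(\zeta^2)$. The
first equation gives $\rho^R(f_0,0)=0$. The second says that
$P_0\rho^R_{\bar z}(f_0,0)$ contains no power $\zeta^j$ with $j\geq2$. By
\eqref{e-adapted} and Theorem \ref{t-3}\,(i) it therefore equals
$(\zeta,0,\dots,0,1)$. Eliminating $P_0$ gives the stated equations. They
determine $f_0$, since their Jacobian with respect to $f_0$ is invertible
at the origin.\hfill$\square$

\section{Proof of Theorems \ref{t-1} and \ref{t-2}}\label{s-5}
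Small discs and discs of fixed size are handled by the same lemma. Let
$k$ be as in Section \ref{s-4}. A {\em family of geodesics} consists of
an open set $A\subset\R^{4n-4}$, a function $t$ of class $C^r$ on $A$, a
disc $V$ centred at $0$ containing the sets $|\zeta|^2\leq t(a)$, and a
$C^k$ map $f_a(\zeta)$ on $V\times A$, subject to two conditions:
\begin{itemize}
\item $|\zeta|^2-t(a)$ has nonzero differential on its zero set, and
  $\rho\circ f=u\,(|\zeta|^2-t)$ with $u$ positive and of class
  $C^{k-1}$;
\item if $t(a)>0$, then $f_a$ is a complex geodesic on $\Delta_{t(a)}$.
\end{itemize}
We set
\[
  \sigma=\int_0^1(\partial_\zeta f_a)(\zeta_1+s(\zeta_2-\zeta_1))\,ds
\]
and, where $\sigma\neq0$,
\[
  \ev(a,\zeta_1,\zeta_2)=
  \bigl(f_a(\zeta_1),\,f_a(\zeta_1)+(\zeta_2-\zeta_1)\sigma,\,
  [\sigma]\bigr)\in\mathcal B.
\]
The second component is $f_a(\zeta_2)$ if
$|\zeta_1|^2,|\zeta_2|^2\leq t$.

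\begin{lemma}\label{l-chart}
  Suppose that $\ev$ has invertible differential at a point with
  $|\zeta_1|^2,|\zeta_2|^2\leq t$. Then near the image of this point, in
  the coordinates $(a,\zeta_1,\zeta_2)$, the set $\mathcal B_\Omega$ is
  given by $|\zeta_1|^2,|\zeta_2|^2\leq t$, and
  \begin{equation}\label{e-formulas}
    T=\frac{t\,u_a(\zeta_1)\,u_a(\zeta_2)}{|\sigma|^2},\qquad
    E(f_a(\zeta),\partial_\zeta f_a(\zeta))
    =\partial_\zeta\partial_{\bar\zeta}\log u_a(\zeta).
  \end{equation}
  In particular $T$ and $E/|v|^2$ extend near this point as functions of
  class $C^{k-3}$.
\end{lemma}
\begin{proof}
  By dimension, $\ev$ is a local diffeomorphism of class $C^{k-1}$. It
  sends points with $|\zeta_1|^2,|\zeta_2|^2\leq t$ to
  $\mathcal B_\Omega$. Conversely, suppose that
  $\ev(a,\zeta_1,\zeta_2)=(z,w,[v])\in\mathcal B_\Omega$. Then
  $|\zeta_1|^2\leq t$, because $\rho(z)\leq0$. Assume that
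  $\eta=|\zeta_2|^2-t>0$. As we are near the given point, $\eta$ is
  small. The function $\partial_{\bar\zeta}f$ is of class $C^2$ and
  vanishes where $|\zeta|^2\leq t$. On the segment from $\zeta_1$ to
  $\zeta_2$ we have $|\zeta|^2-t\leq\eta$, so
  $\partial_{\bar\zeta}f=O(\eta^2)$ there. Hence
  $w=f_a(\zeta_2)+O(\eta^2)$ and
  $\rho(w)=u_a(\zeta_2)\eta+O(\eta^2)>0$, a contradiction.

  If $z,w\in\Omega$, then $\zeta_1,\zeta_2\in\Delta_t$, and $d(z,w)$ is
  given by \eqref{e-disc}. Since $|z-w|=|\zeta_1-\zeta_2||\sigma|$, this
  is the formula for $T$. The locus $z=w$ corresponds to
  $\zeta_1=\zeta_2=\zeta$, and there
  \[
    g_\rho(f_a,f_a')
    =-\partial_\zeta\partial_{\bar\zeta}\log\bigl(u_a(t-|\zeta|^2)\bigr)
    =K(f_a,f_a')^2-\partial_\zeta\partial_{\bar\zeta}\log u_a.
    \qedhere
  \]
\end{proof}

\noindent{\em Proof of Theorem \ref{t-1}.}
We show that Lemma \ref{l-chart} applies at every point of
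$\mathcal B_\Omega$.

\subsection*{(a) Points of $\mathcal H$}
Let $y_0\in\mathcal H$. By Proposition \ref{p-L}\,(i), the map of Theorem
\ref{t-3} is a family of geodesics with parameter $a=(t,y)$. At $t=0$,
$y=y_0$, $\zeta_1=\zeta_2=0$ the value of $\ev$ is $y_0$.

Near this point $\mathcal B$ has coordinates $(z,[v],\tau)$, where
$w=z+\tau v$ and $v$ is normalized by $\ell(v)=1$ for a linear form
$\ell$. We have $\tau\circ\ev=(\zeta_2-\zeta_1)\ell(\sigma)$, so a vector
in the kernel of the differential of $\ev$ satisfies
$\dot\zeta_1=\dot\zeta_2$. It remains to consider the map
\[
  (t,y,\zeta)\mapsto(f,[\partial_\zeta f])\in\C^n\times\mathbb P^{n-1}.
\]
The functions $\rho(z)$ and $\rho_z(z)\cdot v$ pull back to
\[
  u\,(|\zeta|^2-t)\qquad\text{and}\qquad
  \frac{u\,\bar\zeta+u_\zeta\,(|\zeta|^2-t)}{\ell(\partial_\zeta f)},
\]
the latter up to a multiple of $\overline{\partial_{\bar\zeta}f}$, which
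vanishes to second order at our point. Their differentials there are
$-u\,dt$ and a nonzero multiple of $u\,d\bar\zeta-u_\zeta\,dt$. So a
vector in the kernel has $\dot t=\dot\zeta=0$. On $t=\zeta=0$ the map is
the inclusion of $\mathcal H$, by Theorem \ref{t-3}\,(i). Hence the
kernel is trivial.

\subsection*{(b) Points outside $\mathcal H$}
By Proposition \ref{p-L}\,(ii) and (iii), such a point comes from a
complex geodesic $f\colon\Delta\to\Omega$ and two points
$\zeta_1,\zeta_2\in\bar\Delta$, possibly equal. Let $W$ be a complex
hyperplane complementary to $f'(0)$. Consider the discs $f_a=f_{z,v}$
with $z\in f(0)+W$ and $v\in f'(0)+W$ close to $f(0)$ and $f'(0)$, and
extend $f_a(\zeta)$ as a $C^r$ map to a slightly larger disc. On the unit
circle $\zeta\partial_\zeta(\rho\circ f_a)=1/P>0$. So this is a family of
geodesics with $t=1$. Also $\sigma\neq0$, because $f$ is an embedding.

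Let $(\dot a,\dot\zeta_1,\dot\zeta_2)$ lie in the kernel of the
differential of $\ev$, and decompose the corresponding variation $\dot f$
as in \eqref{e-h}. Then
\[
  \dot f(\zeta_i)+f'(\zeta_i)\dot\zeta_i=0,\quad\text{that is,}\quad
  h(\zeta_i)=0,\quad \dot\zeta_i=-\alpha(\zeta_i).
\]
If $\zeta_1=\zeta_2$, then in addition
$\dot\sigma=\dot f'+\dot\zeta_1f''=\alpha'f'+h'$ is proportional to $f'$
at $\zeta_1$. Since $\tilde f\cdot h'=-\tilde f'\cdot h=0$ at this point,
we get $h'(\zeta_1)=0$. In both cases Lemma \ref{l-Jacobi} gives
$\dot f=\alpha f'$.

Now $\dot z=\alpha(0)f'(0)$ lies in $W$, so $\dot z=0$ and $\alpha(0)=0$.
Then $\dot f'(0)$ is proportional to $f'(0)$. As $f_a'(0)$ is a multiple
of $v$ and $\dot v\in W$, this forces $\dot v=0$. Thus $\dot a=0$, hence
$\alpha=0$ and $\dot\zeta_1=\dot\zeta_2=0$.

\subsection*{(c) Conclusion}
The local extensions given by Lemma \ref{l-chart} agree on
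$\mathcal B_\Omega$ by continuity. For $r=\omega$ they are real analytic.
For $r=\infty$, given any $k$, every point has a neighbourhood with an
extension of class $C^{k-3}$. The derivatives of $T$ and of $E/|v|^2$
therefore extend from the interior to Whitney fields of infinite order,
and Whitney's extension theorem gives smoothness. By \eqref{e-formulas},
$T$ vanishes at the points considered in (a) and is positive at those
considered in (b).\hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{t-2}.}
We compare $\Omega$ with two convex domains, as in \cite{Huang,BFW}. Let
$p\in\partial\Omega$. By Forn\ae ss's theorem
\cite[Proposition 1]{Fornaess} there are a holomorphic map
$\Phi\colon\bar\Omega\to\C^n$, biholomorphic on a neighbourhood $U$ of
$p$, and a smoothly bounded strongly convex domain $\Omega_2$, such that
\[
  \Phi(\Omega)\subset\Omega_2,\qquad
  \Phi(U\cap\Omega)=\Phi(U)\cap\Omega_2.
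\]
Take a regularized maximum of strongly convex defining functions of
$\Omega_2$ and of a small ball centred at $\Phi(p)$. It defines a
smoothly bounded strongly convex domain
$\Omega_1\subset\Phi(U\cap\Omega)$ that coincides with $\Omega_2$ near
$\Phi(p)$. By the decreasing property and Proposition \ref{p-L}\,(i), we
have near $p$
\begin{equation}\label{e-sandwich}
  \Phi^*K_{\Omega_2}\leq C\leq K\leq\Phi^*K_{\Omega_1},
\end{equation}
and similarly for the distances.

(i) By Theorem \ref{t-1}, the squares of both outer terms in
\eqref{e-sandwich} are $g_\rho+O(|v|^2)$ near $p$, since a change of
defining function alters $g_\rho$ by a bounded form. Finitely many such
neighbourhoods cover $\partial\Omega$, and on compact subsets of $\Omega$
the estimate is clear.

(ii) The discs of Theorem \ref{t-3} for the defining function
$\rho\circ\Phi^{-1}$ near $\Phi(p)$ are stationary, hence geodesic, in
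both $\Omega_1$ and $\Omega_2$. By (a) and Lemma \ref{l-chart}, the
metrics and distances of these two domains agree near each point of
$\mathcal H$ over $\Phi(p)$. So there the inequalities \eqref{e-sandwich}
are equalities, and $E$ and $T$ are given by \eqref{e-formulas}, which
involves only the germ of $\rho$. Here we use that $\Phi$ lifts to a
local biholomorphism of $\mathcal B$ and that
$|\Phi(z)-\Phi(w)|/|z-w|$ is a positive real analytic function on
$\mathcal B$ near these points. Real analyticity for $r=\omega$ follows
from Lemma \ref{l-chart}, and smoothness for $r=\infty$ from Theorem
\ref{t-1} applied to $\Omega_2$.

(iii) By homogeneity and a unitary change of $z'$ we may take $v=e_1$.
The coordinates of \eqref{e-CM} are then adapted to $(0,[e_1])$, and
\[
  \rho(z,0)=z_n+O_5,\qquad \rho_{\bar z'}(z,0)=z'+O_4,\qquad
  \rho_{\bar z_n}(z,0)=1+O_3.
\]
By Theorem \ref{t-4}, $f_0(\zeta)=\zeta e_1+(O(|\zeta|^4),O(|\zeta|^5))$,
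where the second entry refers to $z_n$. Therefore
\[
  u(\zeta,0)=\frac{\rho(f_0(\zeta))}{|\zeta|^2}
  =1+N(e_1,e_1)|\zeta|^2+O(|\zeta|^3),
\]
and \eqref{e-formulas} gives $E(0,e_1)=N(e_1,e_1)$.\hfill$\square$

\end{document}
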